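\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zp}{{\mathbb{Z}/p\mathbb{Z}}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\hrp}{\widehat{R}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}

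\title{The $\zp$-equivariant product-isomorphism\\ via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Seidel and Shelukhin--Zhao that the
$\zp$-equivariant pants product in fixed point Floer cohomology is an
isomorphism on Tate cohomology. It covers all primes at once, both the exact
and the symplectically aspherical setting, and all generic action windows. For
a suitable inhomogeneous term, the solutions of zero area are the zeros of an
equivariant map to a finite-dimensional representation without invariant
vectors. Their signed count is the degree of an equivariant map of spheres, and
is therefore prime to $p$. The proof needs no coproduct, no local Floer
cohomology, and no computation in a model example.
\end{abstract}

\tableofcontents

\section{Introduction}

Smith theory compares a space carrying an action of $\zp$ with its fixed point
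set \cite{Borel}. Its counterpart for the iterates of a symplectomorphism $\phi$
was developed for $p=2$ by Hendricks \cite{Hendricks} and Seidel \cite{Seidel},
following Seidel and Smith \cite{SS}, and for every prime by Shelukhin and Zhao
\cite{SZ}. The last paper establishes the inequality
\begin{equation}\label{eq:smith}
\dim_{\F_p} HF^*(\phi)^I\leq \dim_{\F_p}\big(HF^*(\phi^p)^{p\cdot I}\big)^{\zp}
\end{equation}
for generic action windows $I$. It is deduced from the theorem that an
equivariant product with $p$ inputs and one output is invertible on Tate
cohomology. This theorem and its extensions have many uses in Hamiltonian
dynamics; see for instance \cite{Shelukhin,BSWX}.

The purpose of this paper is to give a simpler proof of that theorem. The action
filtration reduces it to a local question: does the constant solution at a
non-degenerate fixed point $x$ contribute non-trivially to the product? The
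difficulty is that this solution is usually not regular. For $p=2$, Seidel
determines its contribution from deformation invariance and particular examples.
Shelukhin and Zhao construct an equivariant coproduct in local Floer cohomology,
and identify its composition with the product with a third operation by
degenerating the domain. They then deform the germ of $\phi$, reduce the third
operation to Morse theory, and evaluate it as a Chern class.

We count the solutions directly, in three steps.
\begin{enumerate}[label=(\roman*)]
\item The linearized operator at the constant solution is injective, and its
cokernel $W_x$ has no non-zero invariant vector. The reason is that invariant
forms come from the cylinder, where the operator is invertible
(Lemma \ref{lma:coker}).
\item We take the inhomogeneous term in a complement of the image of this
operator. It is then given by an equivariant map $\nu_x\colon S^\infty\to W_x$.
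The constant solution survives at the zeros of $\nu_x$, and no other solutions
of zero area appear (Proposition \ref{prop:rigid}).
\item The parameter spaces over which one counts fit together into a hemisphere
of dimension $\dim W_x$. The count is the degree of $\nu_x/|\nu_x|$ on the
equator, which is prime to $p$ by the Borsuk--Ulam theorem
(Lemma \ref{lma:degree}).
\end{enumerate}
The argument is the same for all $p$ and all $x$, and does not even require the
dimension of $W_x$. The crossing energy estimate of \cite{SZ} is not needed
either.

The equivariant complex, the product, and the use of the action filtration are
due to Seidel \cite{Seidel} and Shelukhin--Zhao \cite{SZ}. So is the energy
argument for injectivity in Lemma \ref{lma:inj}. The quasi-Frobenius map is
Kaledin's \cite{Kaledin}. Counting obstructed solutions by the zeros of a section
of the cokernel bundle is a standard method \cite[Section 7.2]{MS}, applied to
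branched covers of orbit cylinders in \cite{Fabert}. Step (iii) is an elementary
form of the non-vanishing of Euler classes that underlies classical
localization. What we add is the observation that (i) and (ii) bring this fact
to bear on the product itself. For other approaches to localization in Floer
theory see \cite{CG,Rezchikov,BLM}, and for the product on general closed
symplectic manifolds see \cite{BX}.

From Floer theory we use only the compactness, transversality, orientation and
gluing theorems that are needed to define the objects in the statement. They are
listed in Section \ref{sec:analysis}. The result is as follows; the notation is
explained in Sections \ref{sec:tate}--\ref{sec:product}.

\begin{thm}[{\cite[Theorem 1]{SZ}}]\label{thm:main}
Let $p\geq 2$ be a prime, and use coefficients in $\F_p$. Suppose that $\phi$ is
either an exact symplectic automorphism of a Liouville domain or a Hamiltonian
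diffeomorphism of a closed symplectically aspherical manifold. Let $I=(a,b)$,
$-\infty\leq a<b\leq\infty$, be generic. Then there is a quasi-Frobenius
isomorphism
\[F\colon \wh H^*(\zp;HF^*(\phi)^I)^{(1)}\to
\wh H^*(\zp;CF^*(\phi)^{\otimes p})^{p\cdot I},\]
whose domain is $HF^*(\phi)^I\otimes\F_p((u))\langle\theta\rangle$, and the
equivariant pants product
\[\cP\colon H^*(\zp;CF^*(\phi)^{\otimes p})^{p\cdot I}\to
HF^*_{\zp}(\phi^p)^{p\cdot I}\]
becomes an isomorphism when scalars are extended from $\F_p[[u]]$ to
$\F_p((u))$.
\end{thm}

\begin{cor}\label{cor:PF}
The map $\cP\circ F$ identifies the $\F_p((u))$-vector spaces
$HF^*(\phi)^I\otimes\F_p((u))\langle\theta\rangle$ and
$\wh{HF}^*_{\zp}(\phi^p)^{p\cdot I}$.
\end{cor}

One convention needs attention. In the aspherical case $CF^*(\phi^p)$ is
generated by contractible orbits, and we let $CF^*(\phi)$ be generated by the
orbits \emph{whose $p$-th iterate} is contractible. These are just the
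contractible orbits, as in \cite{SZ}, unless the fundamental group has an element
of order $p$. When it does, the convention is necessary. We show in
Section \ref{sec:discussion} that with contractible inputs alone the map of
Corollary \ref{cor:PF} is always injective, which is enough for
\eqref{eq:smith}, but need not be surjective.

\section{Tate cohomology of complexes}\label{sec:tate}

Let $G=\zp$, with generator $\sigma$, and put $N=1+\sigma+\dots+\sigma^{p-1}$. Let
$R_p=\F_p[[u]]\langle\theta\rangle$ be the free $\F_p[[u]]$-module on $1$ and
$\theta$, where $|u|=2$ and $|\theta|=1$. Set $\cK=\F_p((u))$ and
$\hrp=R_p\otimes_{\F_p[[u]]}\cK$. We write
\[e_{2k}=u^k,\qquad e_{2k+1}=u^k\theta,\]
and call $i$ the \emph{order} of a term $v\otimes e_i$.

Let $V$ be a finite-dimensional $\Z/2\Z$-graded complex over $\F_p$ with an
action of $G$. Its group cohomology $H^*(G;V)$ is computed by
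$C^*(G;V)=V\otimes R_p$, with the $\F_p[[u]]$-linear differential
\[v\otimes 1\mapsto dv\otimes 1+(1-\sigma)v\otimes\theta,\qquad
v\otimes\theta\mapsto -dv\otimes\theta+Nv\otimes u.\]
The same formulas on $\wh C^*(G;V)=V\otimes\hrp$ define the Tate cohomology
$\wh H^*(G;V)=H^*(G;V)\otimes_{\F_p[[u]]}\cK$.

A \emph{permutation module} is a $G$-module with a basis that is permuted up to
sign. We denote by $V_\fix$ the span of the basis vectors whose lines are
preserved by $G$.

\begin{lma}\label{lma:tate}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $V$ is acyclic, then $\wh H^*(G;V)=0$.
\item Let $V$ be a permutation module with $d=0$. Then $\wh C^*(G;V)$ is the
direct sum of $V_\fix\otimes\hrp$, with zero differential, and an acyclic complex
spanned by the other basis vectors.
\item A map of finitely filtered complexes which is a quasi-isomorphism on each
graded piece is a quasi-isomorphism.
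\end{enumerate}
\end{lma}

\begin{proof}
(1) The term of lowest order in a cocycle is $d$-closed, so it can be removed by
subtracting a coboundary. Iterating this converges $u$-adically.

(2) Decompose $V$ according to the orbits of basis lines. The action on an
invariant line is trivial, because $1$ is the only $p$-th root of unity in
$\F_p$. There $1-\sigma=N=0$. Any other orbit spans a copy of
$\F_p[G]=\F_p[t]/(t^p)$, where $t=1-\sigma$ and $N=t^{p-1}$. The kernel of each of
these two operators is the image of the other.

(3) Use induction and the five lemma.
\end{proof}

\section{Quasi-Frobenius maps in action windows}\label{sec:frob}

Let $G$ act on $V^{\otimes p}$ by cyclic permutation, with Koszul signs. The
Frobenius of $\F_p$ is the identity, so the Tate twist $^{(1)}$ does not change
the underlying vector spaces. For the trivial action on $H^*(V)$ we thus have
$\wh H^*(G;H^*(V))^{(1)}=H^*(V)\otimes\hrp$.

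\begin{lma}[Kaledin]\label{lma:frob}
There is a $\cK$-linear isomorphism
$H^*(V)\otimes\hrp\to\wh H^*(G;V^{\otimes p})$ which sends $[v]\otimes e_i$ to
$[v^{\otimes p}\otimes e_i]$ for each homogeneous cocycle $v$.
\end{lma}

\begin{proof}
Since $(-1)^{p-1}=1$ in $\F_p$, the tensor $v^{\otimes p}$ is invariant, and
$v^{\otimes p}\otimes e_i$ is a cocycle. Split $V$ as the sum of $H=H^*(V)$ and an
acyclic complex. The projection $V^{\otimes p}\to H^{\otimes p}$ sends
$v^{\otimes p}$ to $[v]^{\otimes p}$, and its kernel is an acyclic $G$-invariant
summand. By Lemma \ref{lma:tate}(1) we may assume that $V=H$. Given a homogeneous
basis $v_j$ of $H$, the monomials make $H^{\otimes p}$ a permutation module, and
the $v_j^{\otimes p}$ form a basis of $(H^{\otimes p})_\fix$. The component of
$(\sum c_jv_j)^{\otimes p}$ in this subspace is
$\sum c_j^pv_j^{\otimes p}=\sum c_jv_j^{\otimes p}$. Now apply
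Lemma \ref{lma:tate}(2).
\end{proof}

Suppose that each element of a homogeneous basis of $V$ is assigned a real
number, its action, and that $d$ strictly decreases action. Let $V^{<c}$ be the
span of the basis vectors of action less than $c$, and let $V^I=V^{<b}/V^{<a}$.
The action of a monomial in $V^{\otimes p}$ is the sum of the actions of its
factors. A superscript $p\cdot I$ on the group or Tate cohomology of
$V^{\otimes p}$ means that the coefficients are $(V^{\otimes p})^{p\cdot I}$.

\begin{lma}\label{lma:window}
Both natural maps
\[(V^I)^{\otimes p}\longleftarrow (V^{<b})^{\otimes p}/(V^{<a})^{\otimes p}
\longrightarrow (V^{\otimes p})^{p\cdot I}\]
induce isomorphisms on Tate cohomology.
\end{lma}

\begin{proof}
The three complexes have bases of monomials, and the maps send each monomial to
itself or to zero. Filter by action. The graded pieces are permutation modules
with zero differential. In all three complexes the invariant monomials are the
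$x^{\otimes p}$, with $x$ a basis vector of $V^I$. The claim follows from parts
(2) and (3) of Lemma \ref{lma:tate}.
\end{proof}

Combining Lemma \ref{lma:frob} for $V^I$ with Lemma \ref{lma:window} gives the
quasi-Frobenius isomorphism
\begin{equation}\label{eq:F}
F\colon H^*(V^I)\otimes\hrp\xrightarrow{\ \cong\ }
\wh H^*(G;V^{\otimes p})^{p\cdot I}.
\end{equation}

\section{Morse theory and degree on the classifying space}\label{sec:morse}

\subsection{The gradient flow}

Let $S^\infty$ be the union of the unit spheres $S^{2k+1}\subset\C^{k+1}$, with
coordinates $z_0,z_1,\dots$. A map on $S^\infty$ is called smooth if it is smooth
on each of these spheres. Let $\sigma$ act by multiplication by $e^{2\pi\ii/p}$,
and let $\tau(z_0,z_1,\dots)=(0,z_0,z_1,\dots)$ be the shift. We use the Morse
function of \cite{SZ},
\[f(z)=\sum_k\big(k|z_k|^2+\eta\operatorname{Re}z_k^p\big),\qquad 0<\eta<1/p,\]
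together with the round metric. The negative gradient flow commutes with $\sigma$
and $\tau$. Vanishing coordinates remain zero, and the other coordinates
$z_k=\rho_ke^{\ii\psi_k}$ satisfy
\[\dot\rho_k/\rho_k=\mu-2k-\eta p\rho_k^{p-2}\cos p\psi_k,\qquad
\dot\psi_k=\eta p\rho_k^{p-2}\sin p\psi_k,\]
where $\mu$ does not depend on $k$. Hence $\rho_k/\rho_l$ decreases exponentially
for $k>l$. The first non-zero coordinate dominates in forward time, and the last
one in backward time.

It follows that the critical points are $Z_i^m=\sigma^mZ_i^0$, for $i\geq0$ and
$m\in G$, where the only non-zero coordinate of $Z_{2k}^0$ is
$z_k=e^{-\pi\ii/p}$, and that of $Z_{2k+1}^0$ is $z_k=1$. The index of $Z_i^m$ is
$i$. For such a point $Z$, call the open half-line in $\C$ through its non-zero
coordinate its \emph{ray}. Call the open set of points at angle less than $\pi/p$
from the ray its \emph{sector}. The equation for $\psi_k$ shows that:
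\begin{itemize}
\item $W^u(Z)$ consists of the points whose last non-zero coordinate is $z_k$,
and lies in the ray if $i=2k$, or in the sector if $i=2k+1$;
\item $W^s(Z)$ consists of the points whose first non-zero coordinate is $z_k$,
and lies in the sector if $i=2k$, or in the ray if $i=2k+1$.
\end{itemize}
These manifolds meet transversally. We call the intersections
$W^u(Z)\cap W^s(Z')$ \emph{strata}, and identify them with spaces of
parametrized flow lines $w$ by $w\mapsto w(0)$. Up to $\sigma$ and $\tau$, every
stratum is one of
\[\sP^{i,m}_\al=W^u(Z_i^m)\cap W^s(Z_\al^0),\qquad \al\in\{0,1\},\qquad
\dim\sP^{i,m}_\al=i-\al.\]

The unstable manifolds are the cells of the usual free $G$-cell structure on
$S^\infty$ \cite[Example 2.43]{Hatcher}. Their usual $G$-invariant orientations
co-orient the stable manifolds and orient the strata, compatibly with $\sigma$
and $\tau$. The Morse complex is then the periodic resolution. In other words,
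if $V$ is a $G$-module and we identify
\begin{equation}\label{eq:ident}
v\otimes Z_i^m=\sigma^{-m}v\otimes e_i,
\end{equation}
then the Morse differential becomes the differential of $C^*(G;V)$.

\subsection{Counting zeros of equivariant maps}

We include the classical proof of the following form of the Borsuk--Ulam theorem;
compare \cite{Dold}. Degrees are taken in reduced homology.

\begin{lma}\label{lma:BU}
Let $U$ and $W$ be orthogonal representations of $G$ of the same dimension
$r\geq1$, with $U^G=W^G=0$. Then each continuous equivariant map
$\gamma\colon S(U)\to S(W)$ of unit spheres has degree prime to $p$.
\end{lma}

\begin{proof}
As $p$ is prime, both spheres are free $G$-complexes. Since $S(W)$ has dimension
$r-1$ and $S(U)$ is $(r-2)$-connected, one can build an equivariant map
$\gamma'\colon S(W)\to S(U)$ cell by cell. An equivariant cellular approximation
of $\gamma'\gamma$ acts on the chain groups by endomorphisms of free
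$\Z[G]$-modules, whose traces over $\Z$ are divisible by $p$. So $p$ divides the
Lefschetz number $1+(-1)^{r-1}\deg\gamma'\deg\gamma$.
\end{proof}

\begin{lma}\label{lma:degree}
Let $W$ be an oriented Euclidean space of dimension $r\geq0$, with an orthogonal
action of $G$ such that $W^G=0$. For every $\eps>0$ there is a smooth equivariant
map $\nu\colon S^\infty\to W$, with $\nu\circ\tau=\nu$ and $|\nu|<\eps$, whose
restriction to every stratum is transverse to $0$. For any such map, and for
$\al\in\{0,1\}$, the zeros of $\nu$ on
$\bigsqcup_{m\in G}\sP_\al^{r+\al,m}$ are finite in number, and their signed
count is prime to $p$.
\end{lma}

\begin{proof}
Given smooth equivariant maps $\nu_k\colon\C^{k+1}\to W$ with $|\nu_k|<\eps$, put
\begin{equation}\label{eq:shift}
\nu(z)=\sum_{k,l\geq0}|z_lz_{l+k}|^2\,\nu_k(z_l,\dots,z_{l+k}).
\end{equation}
This map is smooth, equivariant and shift-invariant, and $|\nu|<\eps$. On
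$\sP^{i,m}_\al$ with $\lfloor i/2\rfloor=k$ we have $z_0z_k\neq0$, and $\nu$ is the
sum of $|z_0z_k|^2\nu_k$ and terms involving only $\nu_0,\dots,\nu_{k-1}$. The
restriction of $\nu_k$ to $S^{2k+1}$ is an arbitrary small section of a vector
bundle over $S^{2k+1}/G$. Successive generic choices of $\nu_0,\nu_1,\dots$
therefore give transversality.

If $r=0$, the union in the statement is a single point, and the count is $\pm1$.
Assume that $r>0$. If $p$ is odd, then $r$ is even and $G$ preserves the
orientation of $W$. Put $U=\C^k$ if $r=2k$, and $U=\C^k\oplus\ii\R$ if $p=2$ and
$r=2k+1$. In both cases $U$ is $G$-invariant and has dimension $r$. Consider the
closed $r$-dimensional hemispheres
\[B_0=S^\infty\cap(U+\R_{\geq0}Z_r^0),\qquad
B_1=S^\infty\cap(\R_{\geq0}Z_1^0+\tau U).\]
By the description of the stable and unstable manifolds, each is a finite union
of strata. The strata of dimension $r$ are the $\sigma^{-m}\sP_0^{r,m}$ in $B_0$,
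and the $\sP_1^{r+1,m}$ in $B_1$, with $m\in G$. By transversality, $\nu$ has no
zeros on the remaining strata, which cover the boundary. In particular its zeros
in $B_\al$ are isolated, hence finite in number.

For odd $p$, the orientations of the top strata agree with a single orientation
of $B_\al$. For $B_0$ this is the orientation of $W^u(Z_r^0)$. For $B_1$ it comes
from the co-orientation of $W^s(Z_1^0)$ and the orientation of $S^{r+1}$ shared
by all the open cells $W^u(Z^m_{r+1})$. For $p=2$ signs do not matter. Thus the
count in the statement is congruent modulo $p$ to the signed number of zeros of
$\nu$ on $B_\al$. This number is the degree of
$\nu/|\nu|\colon\partial B_\al\to S(W)$. As $\partial B_\al=S(\tau^\al U)$,
Lemma \ref{lma:BU} applies.
\end{proof}

\section{Fixed point Floer cohomology, action and energy}\label{sec:floer}

We work in one of the following settings.
\begin{enumerate}[label=(\alph*)]
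\item $(M,\om=d\lambda)$ is a Liouville domain, and $\phi^*\lambda-\lambda=dg$ for
a function $g$ vanishing near $\partial M$. In a fixed collar all almost complex
structures are of contact type and all inhomogeneous terms vanish. The maximum
principle then keeps solutions away from $\partial M$.
\item $M$ is closed, $\om$ vanishes on $\pi_2(M)$, and $\phi$ is the time-one map
of a one-periodic Hamiltonian $H$, with $\iota_{X_H}\om=-dH$.
\end{enumerate}
We assume that the fixed points of $\phi^p$, and hence those of $\phi$, are
non-degenerate and lie in the interior of $M$. This assumption is removed at the
end of Section \ref{sec:proof}.

\subsection{Fibrations and generators}

Let $\Sigma_k=\R\times\R/k\Z$, with coordinates $(s,t)$, and let $M_\phi$ be the
quotient of $\R\times M$ by $(t,\phi(x))\sim(t+1,x)$. Then
$\R\times M_\phi\to\Sigma_1$ is a flat symplectic fibration. We pull it back to
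$\Sigma_p$, and also to the pants
\[S=\{(s,t,\zeta)\in\Sigma_1\times\C\mid \zeta^p=1-e^{-2\pi(s+\ii t)}\}.\]
The projection $h\colon S\to\Sigma_1$ is a cyclic cover of degree $p$ with one
branch point. The surface $S$ has $p$ positive ends modelled on $\Sigma_1$, which
are the inputs, and one negative end modelled on $\Sigma_p$, which is the output.
The deck group $G$ acts compatibly on $\Sigma_p$, on $S$, and on the fibrations
over them. Fix an invariant conformal metric on $S$ that is cylindrical on the
ends.

A section $v$ of any of these fibrations is locally a map to $M$, so that $dv$
and $v^*\om$ are defined. It is \emph{flat} if $dv=0$. Flat sections over
$\Sigma_k$ correspond to fixed points of $\phi^k$. Let $X_p$ be the set of flat
sections over $\Sigma_p$, where in case (b) we keep only the contractible orbits.
Put
\[X_1=(X_p)^G.\]
The elements of $X_1$ are pulled back from flat sections over $\Sigma_1$, and we
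regard them as fixed points of $\phi$. For $x\in X_1$, we write $v_x$ for the
corresponding flat section over $S$.

The orientation lines of the elements of $X_1$ and $X_p$ span $CF^*(\phi)$ and
$CF^*(\phi^p)$, respectively. The second space is a permutation module, and
$CF^*(\phi^p)_\fix$ is spanned by $X_1$. All almost complex structures will be
fibrewise and $\om$-compatible. Fix a regular $s$-independent one, $J$, over
$\Sigma_1$. It defines the Floer differential on $CF^*(\phi)$.

\subsection{Action and energy identities}

The action of $y\in X_p$ is $\cA_p(y)=\sum_{k=0}^{p-1}g(\phi^ky)$ in case (a). In
case (b) it is $\cA_p(y)=\int_{\bar y}\om-\int_0^pH_t(y(t))\,dt$, where $\bar y$ is
a capping disc. For $x\in X_1$ put $\cA_1(x)=\cA_p(x)/p$. This is the usual action
of $x$ in case (a), and for contractible $x$ in case (b). The \emph{area} of a
section that converges to generators at all ends is
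\begin{equation}\label{eq:area}
\int v^*\om=(\text{total action of the inputs})-(\text{action of the output}).
\end{equation}
In case (a) this is Stokes' theorem. In case (b) it follows from asphericity when
all limits are contractible, and over $\Sigma_1$ it follows by pulling back to
$\Sigma_p$. There remain sections over $S$ with a non-contractible input, which
occur only if $\pi_1(M)$ has $p$-torsion. Among these we admit only the ones that
satisfy \eqref{eq:area}. This condition is invariant under homotopy, under $G$,
and under attaching or removing cylinders, so it does not affect any argument
below.

In conformal coordinates,
$|\partial_sv+J\partial_tv|^2=|dv|^2-2\om(\partial_sv,\partial_tv)$. Hence, for
every section and every almost complex structure,
\begin{equation}\label{eq:energy}
\frac12\int|dv|^2=\int v^*\om+\int|(dv)^{0,1}|^2.
\end{equation}

Along a flat section, the vertical tangent bundle has a flat symplectic
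connection $\nabla$, and the linearization of $v\mapsto(dv)^{0,1}$ is
\[D\colon W^{1,2}\to L^2,\qquad D\xi=(\nabla\xi)^{0,1}.\]
We allow any almost complex structure that is $s$-independent far out on each
end. The operator $D$ is Fredholm, since the limits are non-degenerate
\cite{Schwarz}.

\begin{lma}\label{lma:inj}
The operator $D$ is injective. Over $\Sigma_1$ and $\Sigma_p$ it is invertible.
\end{lma}

\begin{proof}
Apply \eqref{eq:energy} to the flat symplectic vector bundle. For compactly
supported $\xi$ the area term vanishes by Stokes' theorem. By density,
$\|\nabla\xi\|_{L^2}^2=2\|D\xi\|_{L^2}^2$ for all $\xi\in W^{1,2}$. An element of
the kernel is therefore parallel and square-integrable on a cylindrical end, so
it is zero. Over a cylinder, deform the almost complex structure to an
$s$-independent one. This deforms $D$ through Fredholm operators to a
translation-invariant one, so the index is zero.
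\end{proof}

\section{The $\zp$-equivariant complex and pants product}\label{sec:product}

\subsection{Definitions}

We recall the construction of \cite{Seidel,SZ}, allowing the inhomogeneous term
to depend on a point of $S^\infty$. By Lemma \ref{lma:indep}, this extra freedom
does not change the product on cohomology.

\begin{df}
A \emph{datum} is a smooth family $(J_z^-,J_z^S,Y_z)$, $z\in S^\infty$, which is
$G$-equivariant and $\tau$-invariant, of the following kind.
\begin{itemize}
\item $J_z^-$ is an $s$-independent almost complex structure over $\Sigma_p$. It
is constant in $z$ near each critical point, and takes the same value at $Z_0^0$
and $Z_1^0$.
\item $J_z^S$ is an almost complex structure over $S$, and $Y_z$ is a one-form on
$S$ with values in fibrewise Hamiltonian vector fields.
\item Outside a compact subset of $S$ independent of $z$, we have $Y_z=0$, and
$J_z^S$ equals $J$ on the positive ends and $J_z^-$ on the negative end.
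\end{itemize}
\end{df}

We consider pairs $(w,v)$, where $w$ is a flow line in $S^\infty$ and $v$ is a
section converging to generators, that solve one of the equations
\begin{align}
(dv)^{0,1}&=0&&\text{over $\Sigma_p$, with respect to $J^-_{w(s)}$},
\label{eq:cyl}\\
(dv-Y_{w(0)})^{0,1}&=0&&\text{over $S$, with respect to $J^S_{w(s)}$}.
\label{eq:pants}
\end{align}
The index of $(w,v)$ is the dimension of the stratum of $w$ plus the index of the
operator $D_v$ obtained by linearizing in $v$. A solution is \emph{regular} if the
linearization in both variables is onto. A datum is regular if all its solutions
are.

Choose $\delta>0$ smaller than every positive difference between two of the
finitely many numbers $\cA_p(y)$ and $\cA_1(x_0)+\dots+\cA_1(x_{p-1})$. A datum is
\emph{small} if
\[\sup_w\int_S\ \max_{\text{fibre}}|Y_{w(0)}|^2<\delta,\]
the norm being taken with respect to $J^S_{w(s)}$. In that case \eqref{eq:energy}
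shows that every solution has area greater than $-\delta$. By \eqref{eq:area},
\begin{equation}\label{eq:positive}
\text{every solution has non-negative area.}
\end{equation}
The same identities bound the energy of all solutions. They also show that a
cylinder of zero area is flat.

Fix a small regular datum, and put $CF^*_G(\phi^p)=CF^*(\phi^p)\otimes R_p$. Using
\eqref{eq:ident}, define $\F_p[[u]]$-linear maps by
\[d^G(y\otimes e_\al)=\sum\pm\,y'\otimes Z_i^m,\qquad
\cP(x_0\otimes\dots\otimes x_{p-1}\otimes e_\al)=\sum\pm\,y'\otimes Z_i^m\]
for $\al\in\{0,1\}$. The sums run over all $i$, $m$, $y'$ and all solutions with
$w\in\sP^{i,m}_\al$, output $y'$, and the given inputs. For $d^G$ we take the
solutions of \eqref{eq:cyl} of index one, modulo translation. For $\cP$ we take
the solutions of \eqref{eq:pants} of index zero.

\subsection{Analytic foundations}\label{sec:analysis}

We use the following standard facts. See \cite{Schwarz,FHS,MS} for the analysis,
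\cite{FH} for orientations, and \cite[Section 4]{Seidel} for equations
parametrized by flow lines. They hold equally for continuation equations and for
one-parameter families of data.

\begin{description}
\item[Compactness.] Solutions converge exponentially at the ends. Consider
solutions $(w_n,v_n)$ of bounded energy, with $w_n$ in a fixed stratum, for data
that converge in $C^\infty$ over each $S^{2k+1}$. As there are no holomorphic
spheres, the derivatives of $v_n$ of each order are uniformly bounded. A
subsequence converges to a broken solution. For \eqref{eq:pants} this consists of
a principal solution over $S$, with further flow lines and chains of cylinders
attached at the ends. Areas and indices add up in the limit.

\item[Transversality.] Every datum is a limit of regular data, in $C^\infty$ over
each $S^{2k+1}$ and uniformly in $C^0$ over $S^\infty$. One perturbs by induction
on $k$, as in \eqref{eq:shift}. Variations of $Y$ make the solutions of
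\eqref{eq:pants} regular, and variations of $J^-$ do so for the non-flat solutions
of \eqref{eq:cyl}. Flat cylinders are regular by Lemma \ref{lma:inj}.

\item[Orientations and gluing.] Generators of the orientation lines at the ends
orient $\det D_v$, continuously in the operator, and compatibly with gluing and
with $G$. Together with the orientation of the stratum of $w$, this orients the
moduli spaces. For regular data the zero-dimensional moduli spaces are finite.
The one-dimensional ones become compact oriented manifolds when the once-broken
solutions are added as boundary points.
\end{description}

\subsection{Chain maps and independence of choices}

\begin{lma}\label{lma:chain}
We have $(d^G)^2=0$, and
$\cP\colon C^*(G;CF^*(\phi)^{\otimes p})\to CF^*_G(\phi^p)$ is a chain map.
Neither $d^G$ nor $\cP$ increases action.
\end{lma}

\begin{proof}
The last assertion is \eqref{eq:positive}. For the others, count the boundary
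points of one-dimensional moduli spaces, using $\sigma$ and $\tau$ to move the
positive limit of each flow line to $Z_0^0$ or $Z_1^0$. For \eqref{eq:cyl} this
gives $(d^G)^2=0$. For \eqref{eq:pants}, breaking at the negative end gives
$d^G\circ\cP$. On the positive ends the equation does not involve $w$. A boundary
point there consists of either one Floer cylinder of index one breaking off, or
one flow line of index one breaking off. The former gives the differential of
$CF^*(\phi)^{\otimes p}$, followed by $\cP$. By \eqref{eq:ident}, the latter gives
the terms $1-\sigma$ and $N$, followed by $\cP$.
\end{proof}

Passing to the window $p\cdot I$ and taking cohomology defines
$HF^*_G(\phi^p)^{p\cdot I}$ and the map $\cP$ of Theorem \ref{thm:main}. Extending
scalars to $\cK$ defines $\wh{HF}^*_G(\phi^p)^{p\cdot I}$.

\begin{lma}\label{lma:indep}
In every action window, the products defined by two small regular data agree on
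cohomology, up to an $\F_p[[u]]$-linear isomorphism of their targets.
\end{lma}

\begin{proof}
This is the usual continuation argument. Interpolating in $s$ between the two
families $J^-$ defines a chain map $\kappa$ between the equivariant complexes. By
\eqref{eq:energy} it does not increase action, and its solutions of zero area are
flat. Such a solution has index zero only if $w$ is constant. Hence $\kappa$ is
the identity on the graded pieces of the action filtration, and is an isomorphism
in every window.

Glue the continuation datum to the negative end of the first datum, with a long
neck. The result is small. Join it to the second datum through small data, by
scaling $Y$ to zero, moving $J^S$, and scaling the other $Y$ up again. Letting
also the neck length tend to infinity, and perturbing the whole family slightly,
we obtain a chain homotopy between $\kappa$ composed with the first product, and
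the second product. By \eqref{eq:positive} it does not increase action.
\end{proof}

\section{The local product is invertible}\label{sec:local}

\subsection{The cokernel at a constant solution}

Give the fibration over $S$ the $G$-invariant almost complex structure $h^*J$.
For $x\in X_1$, let $D_x$ be the linearized operator at $v_x$. It is equivariant,
and injective by Lemma \ref{lma:inj}. Put
\[W_x=\operatorname{Coker}D_x,\qquad r_x=\dim W_x=-\operatorname{ind}D_x,\]
and fix an invariant inner product on $W_x$.

\begin{lma}\label{lma:coker}
We have $W_x^G=0$.
\end{lma}

\begin{proof}
Smooth $(0,1)$-forms with compact support away from the ramification point are
dense in $L^2$. They therefore map onto the finite-dimensional space $W_x$. By
averaging, an invariant class is represented by an invariant form of this kind.
Such a form equals $h^*\chi$ for a smooth compactly supported $(0,1)$-form $\chi$
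over $\Sigma_1$. By Lemma \ref{lma:inj}, $\chi=D\xi$ for some $\xi\in W^{1,2}$ over
$\Sigma_1$, and $\xi$ is smooth by elliptic regularity. Then $h^*\xi\in W^{1,2}$
and $D_x(h^*\xi)=h^*\chi$, so the class is zero.
\end{proof}

\subsection{Solutions of zero area}

Every tangent vector of $M$ is the value of a Hamiltonian vector field supported
near its base point. So we can choose a linear map $\beta_x\mapsto Y_{\beta_x}$
from $W_x$ to compactly supported inhomogeneous terms on $S$, such that the form
\[L_x\beta_x=Y_{\beta_x}^{0,1}\big|_{v_x}\]
represents the class $\beta_x$. We arrange that all $Y_{\beta_x}$ vanish near the
sections $v_{x'}$ with $x'\neq x$. Averaging over $G$ makes the map equivariant.
Since $D_x$ is injective and $L_xW_x$ is a complement of its image,
\begin{equation}\label{eq:iso}
W^{1,2}\oplus W_x\to L^2,\quad(\xi,\beta_x)\mapsto D_x\xi-L_x\beta_x,
\quad\text{is an isomorphism.}
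\end{equation}
For $\beta=(\beta_x)\in\bigoplus_{x\in X_1}W_x$ put $Y_\beta=\sum_xY_{\beta_x}$.

\begin{prop}\label{prop:rigid}
There is $\eps>0$ with the following property. If $|\beta_x|<\eps$ for all $x$,
then the solutions of zero area of
\begin{equation}\label{eq:model}
(dv-Y_\beta)^{0,1}=0\qquad\text{with respect to }h^*J
\end{equation}
are exactly the sections $v_x$ for which $\beta_x=0$.
\end{prop}

\begin{proof}
The section $v_x$ is a solution if and only if $L_x\beta_x=0$, that is,
$\beta_x=0$. Suppose that there are $\beta^n\to0$ and corresponding solutions
$v_n$ of zero area, none of which is of the form $v_x$.

By \eqref{eq:energy}, $\|dv_n\|_{L^2}\to0$. As the second derivatives of $v_n$ are
uniformly bounded, $\sup_S|dv_n|\to0$. A subsequence thus converges on compact
sets to a flat section. This section is the pullback of a flat section $x$ over
$\Sigma_1$, because $h$ is onto on fundamental groups. By the Arzel\`a--Ascoli
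theorem, for large $n$ every loop $v_n(s,\cdot)$ in an end is as close as we wish
to one of the finitely many flat sections over that circle, uniformly in $s$. By
continuity in $s$, that flat section is $x$. Hence all limits of $v_n$ equal $x$,
so that $x\in X_1$, and $v_n\to v_x$ uniformly on $S$.

Use the fibrewise exponential map to write $v_n=\exp_{v_x}\xi_n$. Then
$\|\xi_n\|_{L^\infty}\to0$, and $\xi_n\in W^{1,2}$ by exponential decay. In this
chart \eqref{eq:model} is affine in $(\nabla\xi,\beta_x)$. Its coefficients are
smooth in $\xi$ and independent of $s$ far out on the ends. Taylor expansion in
$\xi$ gives the pointwise bound
\[|D_x\xi_n-L_x\beta^n_x|\leq
C|\xi_n|\big(|\xi_n|+|\nabla\xi_n|+|\beta_x^n|\mathbf{1}_K\big),\]
where the compact set $K\subset S$ contains the supports of all $Y_\beta$. By
\eqref{eq:iso},
\[\|\xi_n\|_{W^{1,2}}+|\beta^n_x|\leq
C'\|\xi_n\|_{L^\infty}\big(\|\xi_n\|_{W^{1,2}}+|\beta^n_x|\big).\]
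So $\xi_n=0$ for large $n$, which is a contradiction.
\end{proof}

\subsection{The leading coefficients}

Take $\eps$ as in Proposition \ref{prop:rigid}. By Lemma \ref{lma:coker}, for each
$x\in X_1$ there is a map $\nu_x\colon S^\infty\to W_x$ as in
Lemma \ref{lma:degree}. Define the \emph{model datum} by letting $J_z^-$ and
$J_z^S$ be the pullbacks of $J$ for all $z$, and
\[Y_z=\sum_{x\in X_1}Y_{\nu_x(z)}.\]
After decreasing $\eps$, it is small. It need not be regular, but its solutions of
zero area will turn out to be. Put $\ell=1+\max_xr_x$.

\begin{prop}\label{prop:local}
There is a small regular datum with the following property. Let $x,x'\in X_1$ have
equal action, let $\al\in\{0,1\}$, and let $i\leq\ell$. Then the coefficient of
$x'\otimes e_i$ in $\cP(x^{\otimes p}\otimes e_\al)$ is non-zero if and only if
$x'=x$ and $i=r_x+\al$.
\end{prop}

\begin{proof}
By \eqref{eq:area}, these coefficients count solutions of zero area. We first
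count them for the model datum. By Proposition \ref{prop:rigid}, the solutions of
zero area with all inputs equal to $x$ are the pairs $(w,v_x)$ with
$\nu_x(w(0))=0$. Their output is $x$, and for $w\in\sP^{i,m}_\al$ their index is
$i-\al-r_x$. The linearization at such a pair is
\[T_w\sP^{i,m}_\al\oplus W^{1,2}\to L^2,\qquad
(\dot w,\xi)\mapsto D_x\xi-L_x\,d\nu_x(\dot w).\]
It is onto, by \eqref{eq:iso} and the transversality of $\nu_x$.

Let $i=r_x+\al$. For odd $p$ we must compare signs. The operator $D_{v_x}=D_x$ is
the same for all $w$, and the orientation lines of $x$ give one fixed orientation
of $\det D_x=(\det W_x)^*$. The identification \eqref{eq:ident} introduces no sign,
since $G$ acts trivially on the line of $x$. Thus the sign of $(w,v_x)$ is the sign
of the isomorphism $d\nu_x\colon T_w\sP^{i,m}_\al\to W_x$, up to a factor $\pm1$
that depends only on $x$ and $\al$. By Lemma \ref{lma:degree}, for every $p$ the
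total count over $m\in G$ is non-zero in $\F_p$. So the model counts are as
claimed.

Now take small regular data converging to the model. We check that these finitely
many counts are eventually unchanged. Let $(w_n,v_n)$ be solutions for these data,
of index and area zero, with inputs $x$ and $w_n\in\sP^{i,m}_\al$. Pass to a broken
limit. By \eqref{eq:positive}, each component has zero area. Hence all cylinders
are flat, and the principal component is $(w,v_x)$ with $\nu_x(w(0))=0$. The
operators $D$ of flat cylinders have index zero, so $i-\al=r_x$. If the flow lines
$w_n$ had broken, then $w$ would lie in a stratum of dimension less than $r_x$,
where $\nu_x$ has no zeros. So nothing breaks, and $(w_n,v_n)$ converges to one of
the finitely many regular solutions counted above. Conversely, by the implicit
function theorem, each of those continues to exactly one nearby solution, with the
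same sign. Any datum far enough along the sequence has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: filtration argument}\label{sec:proof}

The isomorphism $F$ is \eqref{eq:F} for $V=CF^*(\phi)$. For $\cP$, we may use the
datum of Proposition \ref{prop:local}, by Lemma \ref{lma:indep}. Extend scalars to
$\cK$, which commutes with taking cohomology, and filter both complexes by action.
By Lemma \ref{lma:tate}(3), it suffices to show that $\cP$ is a quasi-isomorphism
on the graded piece of each action $c$.

Let $T_c\subset CF^*(\phi)^{\otimes p}$ and $V_c\subset CF^*(\phi^p)$ be the
permutation modules spanned by the generators of action $c$. The graded piece of
the source is $\wh C^*(G;T_c)$. The differential on the graded piece of the target
counts pairs $(w,v)$ with $v$ flat. By Lemma \ref{lma:inj}, $D_v$ is invertible for
all almost complex structures, and these form a contractible set. The count is
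therefore that of the flow lines $w$, with their Morse signs. By \eqref{eq:ident},
this graded piece is $\wh C^*(G;V_c)$, up to an overall Koszul sign on each orbit
of generators, which plays no role.

By Lemma \ref{lma:tate}(2), the map induced on the cohomology of the graded pieces
is the block
\[\cP_c\colon(T_c)_\fix\otimes\hrp\to(V_c)_\fix\otimes\hrp\]
of $\cP$. Its source and target have the $\cK$-bases $x^{\otimes p}\otimes e_\al$
and $x\otimes e_{r_x+\al}$, where $\al\in\{0,1\}$ and $x\in X_1$ satisfies
$p\cA_1(x)=c$. Proposition \ref{prop:local} says that
\[\cP_c(x^{\otimes p}\otimes e_\al)=n_{x,\al}\;x\otimes e_{r_x+\al}
+(\text{terms of order}>\ell),\qquad n_{x,\al}\in\F_p^\times.\]
The leading terms define a $\cK$-linear isomorphism $\Lambda$. Since
$\ell\geq r_x+\al$, we have $\cP_c=(1+Q)\Lambda$, where $Q$ strictly raises order.
The series $\sum_{k\geq0}(-Q)^k$ converges $u$-adically and inverts $1+Q$. Hence
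$\cP_c$ is an isomorphism. This proves the theorem when $\phi^p$ is
non-degenerate.

For arbitrary $\phi$, the window $I$ is \emph{generic} if $pa$ and $pb$ are neither
values of $\cA_p$ nor sums of $p$ values of $\cA_1$. As in \cite{SZ}, the groups and
maps of Theorem \ref{thm:main} are then, by definition, those of a sufficiently
small Hamiltonian perturbation $\phi_1$ of $\phi$ with $\phi_1^p$ non-degenerate.
In case (a), the perturbing Hamiltonian is a small multiple of the radial
coordinate near $\partial M$, which removes the periodic points there. The case
already proved applies to $\phi_1$, and the proof is complete. \qed

\section{Discussion: torsion in the fundamental group}\label{sec:discussion}

In case (b), the filtered complex $CF^*(\phi)$ is the direct sum of the parts
$CF^*_{\mathrm c}(\phi)$ and $CF^*_{\mathrm{nc}}(\phi)$ spanned by the contractible
and the non-contractible elements of $X_1$. The second part is zero if $\pi_1(M)$
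has no element of order $p$.

\begin{cor}\label{cor:contractible}
The product with contractible inputs,
\[\cP\colon\wh H^*(\zp;CF^*_{\mathrm c}(\phi)^{\otimes p})^{p\cdot I}\to
\wh{HF}^*_{\zp}(\phi^p)^{p\cdot I},\]
is injective, and its cokernel is isomorphic to
$HF^*_{\mathrm{nc}}(\phi)^I\otimes\hrp$.
\end{cor}

\begin{proof}
The isomorphism \eqref{eq:F} is natural for the inclusion of the summand
$CF^*_{\mathrm c}(\phi)$. By Corollary \ref{cor:PF}, the map in question is
therefore identified with the inclusion
$HF^*_{\mathrm c}(\phi)^I\otimes\hrp\to HF^*(\phi)^I\otimes\hrp$.
\end{proof}

\begin{rmk}
The cokernel can be non-zero. Every finitely generated abelian group of rank at
least four is the fundamental group of a closed symplectically aspherical manifold
\cite[Theorem 1.2]{KRT}. Take $\pi_1(M)=\Z^4\oplus\zp$ and a loop representing an
element of order $p$. By prescribing the $2$-jet of $H_t$ along this loop, we can
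make it a non-degenerate one-periodic orbit $x$. It persists under a small
perturbation that makes $\phi^p$ non-degenerate. In a short window $I$ around
$\cA_1(x)$ the Floer differential vanishes, so $HF^*_{\mathrm{nc}}(\phi)^I\neq0$.
Thus the convention $X_1=(X_p)^G$ cannot be dropped from Theorem \ref{thm:main}.
Inequality \eqref{eq:smith} for contractible orbits uses only a lower bound on the
dimension of $\wh{HF}^*_{\zp}(\phi^p)^{p\cdot I}$, which
Corollary \ref{cor:contractible} provides. That inequality and its applications in
\cite{SZ} are therefore unaffected.
\end{rmk}

\end{document}
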